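# Sharp limits on the acceleration of flocking by agent heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical optimization has shown that flocks with individually tuned feedback gains converge 20–40% faster than the best flocks of identical agents. Here, we prove that in the same model, with both flocks subject to the same gain limits, the advantage can grow in proportion to the number of agents $N$. We construct undirected networks on which heterogeneous gains give a convergence rate independent of $N$, whereas the best homogeneous rate is $O(1/N)$. Linear growth is optimal. On every reversible network, which includes every undirected one, the ratio of the two rates is at most $\cot(\pi/4N)$, and this is the exact supremum over reversible networks. Large speed-ups require weak position feedback: for strong feedback the sharp bound is $1+\sqrt2$. For consensus with communication delay $\tau$, we prove that stabilizing gains exist on any network with a spanning tree if and only if $\tau<1$.

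**Keywords:** flocking, multi-agent systems, heterogeneity, spectral abscissa, impedance matching, time delay

---

Since Reynolds showed that simple local rules can reproduce the motion of animal groups [1], flocking models have guided the design of vehicle formations and drone swarms [2–4]. Most of this theory gives every agent the same controller. The choice is convenient, because it splits the dynamics into independent network modes, but it need not be optimal.

Building on results for power grids [5], Montanari, Barioni, Duan, and Motter [6] found in simulations that optimizing the gains of each agent separately speeds up convergence by 20–40%. They also found that it raises the tolerable delay of a four-agent network from 0.306 to 0.98. Montanari, Zanin, and Motter [7] later traced such effects to non-Hermitian Jacobians and nonconvex stability landscapes. These studies explain when heterogeneity can help, but they leave open how much. For chains with symmetric relative feedback, Hao and Barooah [8] concluded that heterogeneity has little effect on how the convergence rate scales, and obtained size-independent rates through asymmetric coupling.

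Vibration theory suggests that more is possible. A single damper can produce any stable spectrum if the stiffness matrix may be chosen freely [9], and nonuniform damping can make a clamped string decay arbitrarily fast [10]. Wave absorption and impedance matching have also been applied to vehicle formations [11, 12]. The mechanical examples do not directly give a speed-up for flocks, however. In a flock, a clamp is a large position gain, and a gain limit that allows it for one agent allows it for every agent of the homogeneous competitor.

In this paper, we determine the largest possible advantage of heterogeneity in the model of Ref. [6]. We find it exactly for reversible networks and up to a constant factor for undirected ones. In both cases it is linear in $N$. We then show that unbounded speed-ups persist when the network depends on the positions of the agents, and we give sharp results for the time-delay model and the free-flocking Jacobian. Proofs are in Methods and the Supplementary Information (SI).

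## Pre-Assigned Flock Formation

### Flocking model

Consider $N\ge2$ agents of unit mass that track a target while holding prescribed offsets $r_i$ from it. In each spatial coordinate, the vector $e\in\mathbb R^N$ of position errors obeys [6]

$$\ddot e+\gamma(C+L)\dot e+(B+L)e=0. \tag{1}$$

Here $\gamma>0$, and $L$ is the Laplacian of a network with weights $A_{ij}\ge0$. The matrices $B=\operatorname{diag}(b_i)$ and $C=\operatorname{diag}(c_i)$ contain the position and velocity gains, which satisfy $0<b_i\le b_{\max}$ and $0<c_i\le c_{\max}$. As in the optimization problem of Ref. [6], we first hold $L$ fixed. The eigenvalues of the Jacobian $J$ are the roots of $\det Q(s)$, where

$$Q(s)=s^2I+\gamma s(C+L)+B+L.$$

The convergence rate is $\alpha=-\Lambda_{\max}(J)$, where $\Lambda_{\max}$ is the largest real part of an eigenvalue.

For a given network, let $\alpha_{\rm het}$ be the supremum of $\alpha$ over all admissible gains. Let $\alpha_{\rm hom}$ be the supremum over admissible gains that are the same for all agents. The **speed-up** is

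$$S=\alpha_{\rm het}/\alpha_{\rm hom}.$$

A reduction of 20–40% in the asymptotic settling time corresponds to $S$ between 1.25 and 1.67.

We assume throughout that $\gamma c_{\max}\ge2\sqrt{b_{\max}}$. This holds in Ref. [6] and ensures that the velocity limit never handicaps the homogeneous flock. Measuring time in units of $\gamma$ multiplies $B$, $C$, and $L$ by $\gamma^2$ and leaves $S$ unchanged. We therefore set $\gamma=1$, and the limit on the position gains becomes

$$g=\gamma^2b_{\max}.$$

A network is **reversible** if $\pi_iA_{ij}=\pi_jA_{ji}$ for some numbers $\pi_i>0$. Undirected networks are the case $\pi_i=1$. Conjugation by $\operatorname{diag}(\sqrt{\pi_i})$ leaves $B$ and $C$ unchanged and makes $L$ symmetric, with eigenvalues $0=\ell_1\le\dots\le\ell_N$.

### Heterogeneous versus homogeneous flocks

The homogeneous problem was solved in Ref. [6] under the restriction $b=c$. Without that restriction, on any reversible network, $\alpha_{\rm hom}$ is the positive solution $h$ of

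$$h^2+\ell_N\max(h-1,0)=g, \tag{2}$$

and it is attained at $b=g$, $c=2h$ (SI, Section S1). In particular, $\alpha_{\rm hom}=\sqrt g$ whenever $g\le1$. Our main result compares heterogeneous flocks with this exact optimum.

**Theorem 1.**

**(a) Linear speed-up.** There is an absolute constant $\kappa>0$ with the following property. For every sufficiently large $N$, there are an undirected network with weighted degrees at most 8 and a limit $g\le(\kappa N)^{-2}$ such that gains $b_i=g$ and suitably assigned $c_i\in\{g,1+g\}$ give $\alpha\ge1$. Hence, for any $c_{\max}\ge2$,

$$S\ge\kappa N.$$

**(b) Universal bound.** For every reversible network and every $g>0$,

$$S\le\cot\frac{\pi}{4N}<\frac{4N}{\pi}.$$

For each $N$, the supremum of $S$ over reversible networks and gain limits equals $\cot(\pi/4N)$.

**(c) Strong position feedback.** If $g\ge1$, then $S\le1+\sqrt2$ on every reversible network. No smaller constant holds for all $N$ and all $g\ge1$, even on undirected networks.

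Parts (a) and (b) show that the largest speed-up on undirected networks is $\Theta(N)$. Part (c) explains why the numerical study [6] could not see this growth. Its main simulations use $g=30$, where no choice of fixed undirected network and gains can shorten the asymptotic settling time by more than $2-\sqrt2\approx58.6\%$.

### Mechanism of the speed-up

Consider sites $0,\dots,n$, and let $P$ be the projector onto site 0. Suppose that a real matrix $X$ satisfies $XX^{\mathsf T}=I-P$, and define

$$H=(I-X)(I-X^{\mathsf T})=2I-P-X-X^{\mathsf T}.$$

Expanding the product gives

$$s^2I+s(H+P)+H=\big((1+s)I-X\big)\big((1+s)I-X^{\mathsf T}\big). \tag{3}$$

The left side is $Q(s)$ when $B+L=H$ and $C=B+P$. If $X$ is triangular with nonpositive diagonal, every root is therefore real and at most $-1$.

The simplest choice is the shift $X_{j,j-1}=1$, which describes a chain with an impedance-matched damper at one end (compare Refs. [9, 12]). Then $H=H_0$ is tridiagonal, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. All roots equal $-1$, although the lowest eigenvalue of $H_0$ is small. That eigenvalue and its eigenvector are

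$$g_n=4\sin^2\frac{\pi}{4n+6},\qquad v_j=\cos\frac{(2j+1)\pi}{4n+6}>0. \tag{4}$$

Read directly as a flock, this chain needs $b_n=1$ and gives no advantage. However, with $V=\operatorname{diag}(v_j)$, the matrix $V^{-1}H_0V-g_nI$ is the Laplacian of a reversible path with $N=n+1$ agents. On this path, the gains $B=g_nI$ and $C=B+P$ give $\alpha=1$, while $\alpha_{\rm hom}=\sqrt{g_n}$. For $N=30$, the flock size used in Ref. [6], this gives $S>19$. The bound in Theorem 1(b) is about 38.

To obtain an undirected network, we replace site $j$ by a group of $m_j$ agents, with $m_j$ nearly proportional to $v_j^2$ (Lemma 1 in Methods). For example, groups of sizes $(17,13,7,2)$ require the position gains

$$1-\sqrt{\tfrac{13}{17}},\qquad 2-\tfrac{\sqrt{17}+\sqrt7}{\sqrt{13}},\qquad 2-\tfrac{\sqrt{13}+\sqrt2}{\sqrt7},\qquad 2-\sqrt{\tfrac72}.$$

All four lie in $(0,0.13)$. With $g=0.13$, this undirected flock of 39 agents has $S>2.77$.

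Grouping alone does not give linear growth. Since $v_n/v_0$ is of order $1/n$, group sizes proportional to $v_j^2$ require at least of order $n^3$ agents. The proof of Theorem 1(a) removes this loss with two orthogonal changes of basis. The first folds the chain, so that all components of $v$ become comparable. The second makes their squares exact integers. A different choice of $X$ ensures that neither step creates a negative network weight.

### Position-dependent interactions

In the full model of Ref. [6], the weights depend on the positions $q_i$ through

$$A_{ij}=K\big(\rho^2+\|q_i-q_j\|^2\big)^{-\beta}, \tag{5}$$

and they are updated periodically. The speed-up remains unbounded for these nonlinear dynamics (SI, Section S4).

**Theorem 2.** Fix $\rho>0$, $c_{\max}\ge2$, an update period, and any $g\in(0,1)$, however small. There are $N$, $K$, $\beta$, distinct collinear offsets $r_i$, and constant admissible gains for which the formation is locally exponentially stable with rate at least $1/2$. With homogeneous gains, whether constant or reoptimized at each update, the rate is at most $\sqrt g$.

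### Settling time

Degenerate eigenvalues can cause long transients, so we also consider a finite tolerance $\epsilon\in(0,1)$. Let $t_{\rm s}$ be the time after which $\|e^{Jt}\|\le\epsilon$. On the networks of Theorem 1(a), the heterogeneous design and any homogeneous design satisfy, respectively (Methods),

$$t_{\rm s}^{\rm het}\le18N+2\ln(1/\epsilon),\qquad t_{\rm s}^{\rm hom}\ge\kappa N\ln(1/\epsilon). \tag{6}$$

The costs of size and precision thus add for the heterogeneous flock and multiply for the homogeneous one.

## Extension to Time-Delay Systems

The delayed consensus model of Refs. [6, 13] is

$$\ddot q(t)=-DL\,\big[q(t-\tau)+\dot q(t-\tau)\big],\qquad D=\operatorname{diag}(k_i),\quad 0<k_i\le k_{\max}. \tag{7}$$

**Theorem 3.** Let $L$ be the Laplacian of any directed network with $N\ge2$, nonnegative weights, and a spanning tree, and let $k_{\max}>0$. Admissible gains that achieve consensus exist if and only if $\tau<1$.

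The value 0.98 found numerically for one network in Ref. [6] thus approximates a threshold that is exactly 1 for all such networks. The proof (SI, Section S5) uses the diagonal scaling of Fisher and Fuller [14] to make the spectrum of $DL$ real. The resulting gains guarantee stability, but not fast convergence.

## Extension to Free-Flocking Systems

For free flocking [2], Ref. [6] optimizes a Jacobian-like matrix whose eigenvalues are the roots of

$$\det\big(s^2I+s(C+L)+B\big), \tag{8}$$

with $L$ undirected. If $c_{\max}\ge2\sqrt{b_{\max}}$, the speed-up for this matrix is at most $1+\sqrt2$ for every $b_{\max}$, and the constant is sharp (SI, Sections S2 and S3). The linear growth in Theorem 1 therefore relies on the position coupling in Eq. (1), which is absent from Eq. (8).

## Discussion

The advantage of heterogeneity can change how the convergence rate scales with flock size. The table summarizes the limits established here.

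| Setting | Largest speed-up |
|---|---|
| Pre-assigned formation, undirected networks | $\Theta(N)$ |
| Pre-assigned formation, reversible networks | $\cot(\pi/4N)$ |
| Either class with $g\ge1$, over all $N$ | $1+\sqrt2$ |
| Free-flocking Jacobian, over all $N$ | $1+\sqrt2$ |

Little heterogeneity is needed. In Theorem 1(a), all position gains are equal, and the number of agents with the larger velocity gain does not grow with $N$.

The results have several limitations. The upper bounds hold for every reversible network, but the large speed-ups are proved on designed networks. The constant $\kappa$ from our proof is about $10^{-8}$ and has not been optimized, so at moderate $N$ the chains built from Eq. (4) are the useful examples. At a fixed tolerance, Eq. (6) guarantees a ratio of settling times only of order $\min\{N,\ln(1/\epsilon)\}$. The designs also have multiple eigenvalues, which are sensitive to parameter errors, and Theorem 2 is a local statement. The best constant for undirected networks and the best speed-up under a prescribed level of uncertainty remain open.

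## Methods

**From sites to groups of agents.** The following lemma turns a matrix $H$ into an undirected flock.

**Lemma 1.** Let $H$ be symmetric with nonpositive off-diagonal entries, and suppose that all roots of $\det(s^2I+s(H+P)+H)$ have real part at most $-1$. Let $m_0,\dots,m_n$ be positive integers such that

$$b_j:=\sum_kH_{jk}\sqrt{m_k/m_j}>0\quad\text{for all }j.$$

Form a group of $m_j$ agents for each $j$, with gains $b_j$ and $c_j=b_j+\delta_{j0}$. Join agents in different groups $j,k$ with weight $-H_{jk}/\sqrt{m_jm_k}$. Join agents within group $j$ with a common weight $a_j\ge4/m_j$. Then $\alpha\ge1$.

*Proof.* The vectors that are constant on groups form an invariant subspace of $B+L$ and $C+L$. In the orthonormal basis of normalized group indicators, $B+L$ has off-diagonal entries $H_{jk}$ and diagonal entries

$$b_j-\sum_{k\ne j}H_{jk}\sqrt{m_k/m_j}=H_{jj}.$$

So the two matrices act there as $H$ and $H+P$, and $H_{jj}\ge b_j>0$.

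The orthogonal complement is spanned by zero-sum vectors supported on single groups. On such a vector in group $j$, the matrix $B+L$ acts as $\lambda=H_{jj}+m_ja_j\ge4$. The characteristic factor is $(s+1)(s+\lambda)$ for $j=0$ and $s^2+\lambda s+\lambda$ otherwise. Both have real roots that are at most $-1$. ∎

The next five steps prove Theorem 1(a). Throughout, $n$ is large and even, and $M=2\times10^7$.

**Step 1: A matched chain with all-to-all weights.** Let $\theta\in[1/5,3/4]$ and $\sigma=\sqrt{1-\theta^2}$. Let $X$ be lower triangular, with row 0 equal to zero and, for $1\le i\le n$,

$$X_{i0}=\sigma\theta^{i-1},\qquad X_{ij}=\sigma^2\theta^{i-j-1}\ \ (1\le j<i),\qquad X_{ii}=-\theta.$$

These are the coefficients of the standard first-order all-pass filter.

The part of row $i\ge1$ to the left of the diagonal has squared norm

$$\sigma^2\theta^{2i-2}+\sigma^2(1-\theta^{2i-2})=\sigma^2.$$

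Thus the row has norm 1, and its inner product with row $k>i$ is $\theta^{k-i}\sigma^2-\theta\sigma^2\theta^{k-i-1}=0$. Hence $XX^{\mathsf T}=I-P$. Equation (3) applies, and its determinant has roots only at $-1$ and $-1-\theta$.

Since $I-X$ is invertible and $\|X\|\le1$, the matrix $H$ is positive definite with $\|H\|\le4$. In block form,

$$H=\begin{pmatrix}1&-\sigma\xi^{\mathsf T}\\-\sigma\xi&\theta^{-1}\big[(1+\theta)^2I-\sigma^2W\big]\end{pmatrix},\qquad \xi_j=\theta^{j-1},\quad W_{ij}=\theta^{|i-j|}, \tag{9}$$

for $1\le i,j\le n$.

**Step 2: The lowest mode.** All off-diagonal entries of $H$ are negative. By the Perron–Frobenius theorem, its lowest eigenvalue $g$ is simple and has a positive eigenvector $v$. Normalize $v_0=1$, so that $v$ depends continuously on $\theta$. Note that $0<g\le H_{00}=1$. Define

$$u_j=\theta^j/\sigma+\sum_{i=1}^n\theta^{|i-j|}v_i>0\quad(0\le j\le n+1),\qquad \zeta=(1+\theta)^2-\theta g>0.$$

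Row 0 of $Hv=gv$ gives

$$\sigma u_0=1+\theta-\theta g,\qquad \sigma u_1=1+\theta-g,$$

so $u_0>u_1$. For $1\le j\le n$, row $j$ gives $\zeta v_j=\sigma^2u_j$, while the definition of $u$ gives

$$(1+\theta^2)u_j-\theta(u_{j-1}+u_{j+1})=\sigma^2v_j.$$

Eliminating $v_j$ yields

$$2u_j-u_{j-1}-u_{j+1}=\chi u_j,\qquad \chi=(1-\theta)^2g/\zeta>0. \tag{10}$$

Multiply Eq. (10) by $\phi_j=\sin(\pi j/(n+1))$ and sum over $1\le j\le n$. Summation by parts gives

$$\chi\sum_j\phi_ju_j=4\sin^2\!\Big(\frac{\pi}{2n+2}\Big)\sum_j\phi_ju_j-\phi_1u_0-\phi_nu_{n+1}.$$

Therefore $\chi\le\pi^2/n^2$, and

$$\sqrt g\le\frac{1+\theta}{1-\theta}\,\frac\pi n\le\frac{7\pi}{n}. \tag{11}$$

By Eq. (10) and $u_0>u_1$, the positive sequence $u$ is concave and decreasing. Since $v_j$ is proportional to $u_j$ for $1\le j\le n$,

$$v_1\ge v_2\ge\dots\ge v_n,\qquad v_j\ge v_1(n+1-j)/n. \tag{12}$$

Moreover, $v_1=\sigma(1+\theta-g)/\zeta$. By Eq. (11), $v_1^2\to(1-\theta)/(1+\theta)$ uniformly in $\theta$ as $n\to\infty$. In particular, $v_1\ge1/3$ for large $n$.

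Equation (12) implies $nv_1^2/3\le\|v\|^2\le1+nv_1^2$. For large $n$, we thus have $\|v\|^2>n/5$ at $\theta=1/5$ and $\|v\|^2<n/6$ at $\theta=3/4$. Given a large $N$, choose an even $n\in[5N/M,6N/M]$. By the intermediate value theorem, we can then fix $\theta$ so that

$$M\|v\|^2=N. \tag{13}$$

**Step 3: Folding the chain.** Write $j'=n+1-j$. Define an orthogonal map $U$ on sites $1,\dots,n$ by

$$(Ux)_j=\tfrac45x_j-\tfrac35x_{j'},\qquad (Ux)_{j'}=\tfrac35x_j+\tfrac45x_{j'}\qquad(j\le n/2).$$

If $x_j\ge x_{j'}>0$, both new entries lie in $[x_j/5,\,7x_j/5]$. This applies to $\xi$ and to $\hat v=(v_1,\dots,v_n)$. By Eq. (12), $v_j\ge1/6$ for $j\le n/2$, so every entry of $U\hat v$ is at least $1/30$.

For $i,j\le n/2$, the block of $UWU^{\mathsf T}$ with rows $(i,i')$ and columns $(j,j')$ is

$$\theta^{|i-j|}\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{\theta^{\,n+1-i-j}}{25}\begin{pmatrix}-24&7\\7&24\end{pmatrix}.$$

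Since $n+1-i-j>|i-j|$, each entry of $UWU^{\mathsf T}$ lies between $1/25$ and $2$ times the corresponding entry of $W$.

Call a vector or matrix **$\Gamma$-regular** if its entries are positive and changing one index by one changes an entry by a factor of at most $\Gamma$. Because $\theta\ge1/5$, the bounds above show that $U\xi$ and $UWU^{\mathsf T}$ are 250-regular.

**Step 4: Making the group sizes integers.** Let $w=\sqrt M\,U\hat v$. Then $w_j^2\ge M/900$, and $\sum_jw_j^2=N-M$ by Eq. (13). Put

$$\Sigma_j=\sum_{i\le j}w_i^2,\qquad f_j=\lceil\Sigma_j\rceil-\Sigma_j\in[0,1),$$

so that $f_0=f_n=0$.

For $1\le j<n$, rotate the coordinate plane $(j,j+1)$ so that the square of component $j$ increases by $f_j$ and that of component $j+1$ decreases by $f_j$, with both components staying positive. Do this first for all odd $j$ and then for all even $j$. Let $G$ be the product of these two layers of disjoint rotations. The final squared components are the positive integers

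$$m_j=(Gw)_j^2=w_j^2+f_j-f_{j-1}=\lceil\Sigma_j\rceil-\lceil\Sigma_{j-1}\rceil.$$

Every squared component stays at least $M/900-1$ during this process. When a point $(x,y)$ rotates, $x^2$ changes at rate $2xy$ per unit angle. Each rotation angle is therefore at most

$$\frac{1}{2(M/900-1)}<\frac1{27000}.$$

Now apply a layer with angles at most $1/(4\Gamma)$ to one index of a $\Gamma$-regular array. Each entry is multiplied by a factor in $[1/2,3/2]$, so the result is $3\Gamma$-regular. Since $27000=4\cdot3^3\cdot250$, we may do this four times starting from $\Gamma=250$. It follows that $GU\xi$ and $GUWU^{\mathsf T}G^{\mathsf T}$ have positive entries.

**Step 5: Assembling the flock.** Let $O=1\oplus GU$, $H'=OHO^{\mathsf T}$, and $m_0=M$. The hypotheses of Lemma 1 hold for $H'$:

1. Its off-diagonal entries are negative, by Eq. (9) and Step 4.
2. Its characteristic roots are those of Step 1, because $O$ commutes with $P$.
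3. The vector $(\sqrt{m_j})_j=\sqrt M\,Ov$ is an eigenvector with eigenvalue $g$, so $b_j=g$ for all $j$.

With $a_j=4/m_j$, Lemma 1 gives an undirected flock of $\sum_jm_j=N$ agents with $\alpha\ge1$. Exactly $M$ agents have $c_i=1+g$, and the others have $c_i=g$. The weighted degrees are at most $H'_{jj}+4\le8$. Finally, Eqs. (2) and (11) give

$$\alpha_{\rm hom}=\sqrt g\le\frac{7\pi M}{5N}.$$

This proves Theorem 1(a) with $\kappa=5/(7\pi M)$. ∎

**Settling-time bounds.** The proof of Lemma 1 shows that this flock has $\|B+L\|\le8$ and $\|C+L\|\le9$, so $\|J\|\le18$. The strictly triangular part $R$ of a Schur form of $J$ then has $\|R\|\le36$. The standard Schur bound [15] gives

$$\|e^{Jt}\|\le e^{\Lambda_{\max}t}\sum_{k<2N}\frac{(\|R\|t)^k}{k!}\le72^{2N}e^{-t/2},$$

which proves the first inequality in Eq. (6). The second follows from $\|e^{Jt}\|\ge e^{-\alpha t}$, since $\alpha\le\sqrt g$ for homogeneous gains.

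---

# Supplementary Information

## S1. Optimal gains for homogeneous flocks

With common gains $b$ and $c$, mode $k$ has characteristic polynomial $s^2+(c+\ell_k)s+b+\ell_k$. For $a>0$, substituting $s=z-a$ gives

$$z^2+(c+\ell_k-2a)z+\big[a^2-ac+b+(1-a)\ell_k\big].$$

The rate is at least $a$ exactly when both coefficients are nonnegative for every $k$. Since $\ell_1=0$, the first condition is $c\ge2a$. The second is then least restrictive at $c=2a$ and $b=g$, where it reads

$$a^2+\ell_N\max(a-1,0)\le g.$$

This implies $a\le\sqrt g$, so $c=2a$ is admissible. Equation (2) follows. The same calculation for Eq. (8) gives $h^2+h\ell_N=b_{\max}$.

## S2. Upper bounds on the speed-up

We work in the basis where $L$ is symmetric. Both $H=B+L$ and $C+L$ are positive definite, so $\alpha>0$.

**Weak feedback ($g\le1$).** Let $\omega^2$ be the lowest eigenvalue of $H$. Testing $H$ on a null vector of $L$ gives $\omega\le\sqrt g$. Let $\Phi(y)$ be the continuous argument of $\det Q(iy)$, with $\Phi(0)=0$. We estimate $\Phi(\omega)$ in two ways.

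For $0\le y<\omega$,

$$\det Q(iy)=\det(H-y^2I)\prod_k\big(1+iy\nu_k(y)\big),$$

where $\nu_k(y)>0$ are the eigenvalues of $(H-y^2I)^{-1}(C+L)$. Thus $\Phi(y)=\sum_k\arctan(y\nu_k(y))$. The largest $\nu_k(y)$ diverges as $y\uparrow\omega$, so $\Phi(\omega)\ge\pi/2$.

Next, factor $\det Q$ over its $2N$ roots. A real root $-a$ contributes $\arctan(\omega/a)$ to $\Phi(\omega)$. A pair $-a\pm i\eta$ contributes the argument in $(0,\pi)$ of $a^2+\eta^2-\omega^2+2ia\omega$. This is largest at $\eta=0$, where it equals $2\arctan(\omega/a)$. Every root has $a\ge\alpha$, so

$$\frac\pi2\le2N\arctan\frac{\sqrt g}{\alpha}.$$

Since $\alpha_{\rm hom}=\sqrt g$, we obtain $S\le\cot(\pi/4N)$.

**Strong feedback ($g\ge1$).** Now $h=\alpha_{\rm hom}\ge1$, and Eq. (2) reads $g+\ell_N=h^2+h\ell_N$. Let $p=1+\sqrt2$, and suppose that some gains give $\alpha>ph$.

The product of the roots is $\det H$, which yields the determinant bound $\alpha^{2N}\le\det H$ [16]. Since $\det H\le(g+\ell_N)^N$, we get $p^2h^2<h^2+h\ell_N$. That is,

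$$\ell_N>(p^2-1)h=(2+2\sqrt2)h. \tag{S1}$$

The symmetric matrix $Q(-a)$ is positive definite at $a=0$ and nonsingular for $0\le a\le ph$. It is therefore positive definite at $a=ph$. Testing it on a top eigenvector of $L$ gives

$$0<p^2h^2+g+\ell_N-ph\ell_N=(p^2+1)h^2-(p-1)h\ell_N.$$

Hence

$$\ell_N<\frac{p^2+1}{p-1}\,h=(2+2\sqrt2)h, \tag{S2}$$

which contradicts Eq. (S1). Thus $S\le1+\sqrt2=\cot(\pi/8)\le\cot(\pi/4N)$. This completes the upper bounds in Theorem 1(b) and (c).

For Eq. (8), replace $H$ by $B$, and replace $g+\ell_N$ by $b_{\max}=h^2+h\ell_N$. Equations (S1) and (S2) follow unchanged, for every $b_{\max}>0$. ∎

## S3. Sharpness of the upper bounds

**The constant $\cot(\pi/4N)$.** We specialize the inverse construction of Veselić [9] and convert the result into a network. Let $E(z)$ be the even part of $(1+z)^{2N}$. Evaluating on the imaginary axis shows that

$$E(z)=\prod_{k=1}^N(z^2+\omega_k^2),\qquad \omega_k=\tan\frac{(2k-1)\pi}{4N}.$$

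At $z=iy$, the ratio of the odd part to the even part is $i\tan(2N\arctan y)$. Its residues give

$$\frac{(1+z)^{2N}}{E(z)}=1+2Nz\sum_k\frac{p_k}{z^2+\omega_k^2},\qquad p_k=\frac{1+\omega_k^2}{2N^2}>0.$$

Comparing both sides as $z\to\infty$ shows that $\sum_kp_k=1$.

Let $T$ be the $N\times N$ Jacobi matrix, with negative off-diagonal entries, whose spectral measure at the first site is $\sum_kp_k\delta_{\omega_k^2}$. Let $P$ project onto that site. The matrix determinant lemma gives

$$\det(z^2I+2NzP+T)=(1+z)^{2N}.$$

The lowest eigenvector $v$ of $T$ is positive. With $V=\operatorname{diag}(v_i)$, the matrix $L_0=V^{-1}TV-\omega_1^2I$ is the Laplacian of a reversible path, with $\pi_i=v_i^2$.

For small $\varepsilon>0$, take $L=\varepsilon^2L_0$ and $b_i=g=\varepsilon^2\omega_1^2$. Take $c_1=2N\varepsilon$ and $c_i=\varepsilon^2$ for $i>1$. As $\varepsilon\to0$,

$$\det\big(\varepsilon^{-2}Q(\varepsilon z)\big)\to(1+z)^{2N}$$

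coefficientwise. These polynomials are monic, so $\alpha/\varepsilon\to1$. Hence $\alpha/\alpha_{\rm hom}\to1/\omega_1=\cot(\pi/4N)$.

**The constant $1+\sqrt2$.** Take an undirected star with edge weights $2\sqrt g/N$, so that $\ell_N=2\sqrt g$. Set $b_i=g$. Give the leaves velocity gain $2\sqrt g$ and the hub velocity gain $\sqrt g/N$. Then, in operator norm,

$$(C+L)/\sqrt g=2I+O(N^{-1/2}),\qquad (B+L)/g=I+O(g^{-1/2}).$$

Every root of $\det Q$ solves $x^*Q(s)x=0$ for some unit vector $x$. It follows that all roots satisfy $s/\sqrt g\to-1$ as $N,g\to\infty$. Equation (2) gives $h/\sqrt g\to\sqrt2-1$, so the ratio of the rates tends to $1+\sqrt2$.

For Eq. (8), the same star works with $g=b_{\max}$ fixed and $N\to\infty$. ∎

## S4. Stability analysis with position-dependent weights

We prove Theorem 2. Choose $n$ so that $g_n<g$ in Eq. (4). Choose positive integers $m_j$ whose ratios are close to those of $v_j^2$. The gains $b_j$ that Lemma 1 assigns to $H_0$ are then close to $g_n$, so they lie in $(0,g)$. Fix these gains and set $c_j=b_j+\delta_{j0}$.

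First place each group at a single point on a line. Set $K=(1+\rho^2)^\beta$, and separate consecutive groups by the distances $d_j\ge1$ defined by

$$\rho^2+d_j^2=(1+\rho^2)(m_jm_{j+1})^{1/(2\beta)}.$$

By Eq. (5), agents in consecutive groups are joined with weight $(m_jm_{j+1})^{-1/2}$, as Lemma 1 requires. As $\beta\to\infty$, the weight $(1+\rho^{-2})^\beta$ within a group diverges. All other weights are at most $[(1+\rho^2)/(4+\rho^2)]^\beta$ and tend to zero.

The invariant decomposition in Lemma 1 still holds. For large $\beta$, the modes within groups have rate at least 1. On the group-constant subspace, $B+L$ tends to $H_0$. We can therefore fix $\beta$ so that $\alpha>1/2$. By continuity, this persists when the agents of each group are moved to distinct nearby points on the line.

Let $J_*$ be the Jacobian at this formation, and write $x=(e,\dot e)$. Then $\|e^{J_*t}\|\le C_1e^{-at}$ for some $a>1/2$ and $C_1\ge1$. The weights are smooth functions of the position errors. As long as $\|x\|\le\delta$ on $[0,t]$, the actual system matrix thus differs from $J_*$ by at most $C_2\delta$ on that interval, whatever the update period. Grönwall's inequality gives

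$$\|x(t)\|\le C_1e^{-(a-C_1C_2\delta)t}\|x(0)\|.$$

Choose $\delta>0$ with $a-C_1C_2\delta\ge1/2$. If $\|x(0)\|<\delta/C_1$, the norm never reaches $\delta$, and the estimate holds for all $t\ge0$.

For homogeneous gains, average Eq. (1) over the agents. Since $L(t)$ is symmetric, the mean error obeys $\ddot{\bar e}+c\dot{\bar e}+b\bar e=0$, whose rate is at most $\sqrt b\le\sqrt g$. Reoptimization changes nothing, because for $g<1$ the unique optimum is $b=g$, $c=2\sqrt g$ on every undirected network (Section S1). ∎

## S5. Stability analysis with time delay

We prove Theorem 3. The matrix $DL$ is the Laplacian of a network with a spanning tree, so its zero eigenvalue is simple. Consensus holds if and only if, for each nonzero eigenvalue $\mu$ of $DL$, all roots of

$$s^2+\mu(1+s)e^{-s\tau}=0 \tag{S3}$$

have negative real part [13].

For $\operatorname{Re}s>-1$, Eq. (S3) reads $F(s)^2=-\mu$, where

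$$F(s)=\frac{se^{s\tau/2}}{\sqrt{1+s}}=s+\frac{\tau-1}{2}s^2+O(s^3).$$

Roots with $\operatorname{Re}s\ge0$ satisfy $|s|^2\le|\mu|(1+|s|)$. They are thus bounded when $\mu$ is bounded, and they tend to zero with $\mu$. For small $|\mu|$, stability is decided by the two roots $F^{-1}(\pm i\sqrt\mu)$ near the origin.

**Necessity.** Let $\tau\ge1$ and let $\mu\ne0$ be complex. We have

$$F(iy)=iy(1+y^2)^{-1/4}e^{i(\tau y-\arctan y)/2}.$$

Since $\tau y-\arctan y$ has the sign of $y$, it follows that $\operatorname{Re}F(iy)\le0$ for small $|y|$. Also $\operatorname{Re}F'>0$ near the origin, so $\operatorname{Re}F(s)<0$ for all small $s$ with $\operatorname{Re}s<0$. The numbers $\pm i\sqrt\mu$ cannot both have negative real part. For small $|\mu|$, Eq. (S3) therefore has a root with $\operatorname{Re}s\ge0$.

Now increase $|\mu|$ with its argument fixed. The point $s=0$ is never a root. At a root $s=iy$ with $y\ne0$,

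$$\operatorname{Re}\frac{2F'(iy)}{F(iy)}=\tau-\frac1{1+y^2}>0.$$

Such a root is simple, and $ds/d\ln|\mu|=F/(2F')$ has positive real part there. Roots thus cannot leave the closed right half-plane. No $\mu\ne0$ is stable, so no gains achieve consensus.

**Sufficiency.** Let $\tau<1$. For small real $\mu>0$, the two roots near the origin are

$$s=\pm i\sqrt\mu-\tfrac12(1-\tau)\mu+O(\mu^{3/2}),$$

and both are stable. It remains to make all nonzero eigenvalues of $DL$ small, real, and positive.

Label the root of the spanning tree as agent $N$. Deleting its row and column from $L$ leaves a nonsingular M-matrix. The leading principal minors $\Delta_1,\dots,\Delta_{N-1}$ of $L$ are therefore positive. Set $\Delta_0=1$ and, following Ref. [14], take $k_i=\delta^i$. Then

$$\det(\mu I-DL)=\sum_{i=0}^{N-1}(-1)^i\delta^{i(i+1)/2}\big(\Delta_i+O(\delta)\big)\mu^{N-i}.$$

For $1\le j\le N-1$, substitute $\mu=\delta^jx$. The lowest power of $\delta$ occurs in the terms $i=j-1$ and $i=j$. After division by this power, the polynomial converges as $\delta\to0$ to

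$$\pm x^{N-j}(\Delta_{j-1}x-\Delta_j),$$

which changes sign at $x=\Delta_j/\Delta_{j-1}>0$. So $DL$ has a real eigenvalue asymptotic to $\delta^j\Delta_j/\Delta_{j-1}$ for each such $j$. These $N-1$ eigenvalues are distinct and positive, and they tend to zero. For small $\delta$, the gains are admissible and achieve consensus. ∎
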